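\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,centering]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\newtheorem{ehse}[teor]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\def\pg{\rho^0}
\def\X{X_\phi}
\def\uo{u_\phi}
\def\um{\underline{u}_\phi}
\def\be{\bar\eta}
\def\pscal#1#2{\langle#1,\,#2\rangle}
\def\oray#1{{]\!]#1[\![}}
\def\cray#1{{[\![#1]\!]}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{supp}

\begin{document}

\title[The rolling layer of a growing sandpile]
{The rolling layer of a growing sandpile\\ and its microscopic origin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Granular matter, mass transfer theory, hydrodynamic limit}
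\subjclass[2020]{Primary 35K86, Secondary 49Q22, 60K35}

\begin{abstract}
We describe all the solutions of the evolutionary Monge--Kantorovich
system for a sandpile growing on a tray table under an integrable source.
The growth rate is the mean of the source along the transport rays, and
the rolling layer is an explicit integrable function. We then derive both
layers from the Evans--Rezakhanlou automaton, for any toppling rule, on
graphs approximating a strictly convex norm. On the Poisson--Delaunay
triangulation the limit is the isotropic model. We give rates of
convergence, and we show that the dynamics selects the minimal stationary
solution.
\end{abstract}

\maketitle

\section{Introduction}

The growth of a heap of sand on a table $\Omega\subset\R^2$ with a rim of
height $\phi$ is described, after Prigozhin \cite{Pr} and Aronsson, Evans
and Wu \cite{AEW}, by the system
\[
\begin{cases}
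u_t-\dive(v\,Du)=f & \text{in }\Omega\times(0,\infty),\\
|Du|\le1,\ v\ge0,\ (1-|Du|)v=0 & \text{in }\Omega\times(0,\infty),\\
u=\phi \text{ on }\partial\Omega,\quad u(\cdot,0)=u_0.
\end{cases}
\]
Here $f\ge0$ is the source, $u$ is the height of the standing layer, and
$v$ is the thickness of the layer which rolls over it. The function $u$
solves a variational inequality and is uniquely determined. The function
$v$ is a Lagrange multiplier, and much less is known about it.

We work in a bounded open set $\Omega\subset\R^n$, with the anisotropic
system
\begin{equation}\label{f:MK}
\begin{cases}
u_t-\dive(v\,D\rho(Du))=f & \text{in }\Omega\times(0,\infty),\\
\rho(Du)\le1,\ v\ge0,\ (1-\rho(Du))v=0 & \text{in }\Omega\times(0,\infty),\\
u=\phi \text{ on }\partial\Omega,\quad u(\cdot,0)=u_0,
\end{cases}
\end{equation}
whose data are:
\begin{itemize}
\item[-] the gauge $\rho$ of a convex body $K$ of class $C^1$;
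\item[-] a continuous function $\phi$ and an initial profile $u_0$
compatible with the constraints;
\item[-] an integrable source $f(x,t)\ge0$.
\end{itemize}

Crasta and Malusa \cite{CM}, building on the existence theorem of
Bianchini \cite{Bi}, classified the stationary solutions of \eqref{f:MK}.
The profile can be any admissible function between a minimal one $u_f$ and
the Lax--Hopf function $\uo$. The rolling layer is an explicit function
$v_f$, and it is unique exactly when the union $T$ of the transport rays
joining two boundary points is negligible. For the evolution, the rolling
layer has been obtained as a measure or in a still weaker sense
\cite{Pr,BP,Ig2,DJ}; see also \cite{ACI} for weak solutions with
integrable sources. The limit of $u$ as $t\to\infty$ was found in
\cite{CCS} for the open table $\phi=0$, and in \cite{CMs} for a silo.

On the microscopic side, Evans and Rezakhanlou \cite{ER} studied cubes
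which fall at random on $\Z^2$ and roll down until they come to rest. They
proved that the rescaled height converges to the solution of the
variational inequality in which $K$ is a square; a shorter proof is in
\cite{Ig1}, and deterministic models on graphs are studied in \cite{MT}.
This limit is not isotropic, and it concerns the standing layer only.

In this paper we determine the rolling layer of \eqref{f:MK} and we derive
it from the motion of the cubes. There are three groups of results.

First, we solve \eqref{f:MK} in terms of the transport rays of
$u(\cdot,t)$. At almost every time, $u_t$ is the weighted mean of $f$ on
each ray which does not descend to the rim. It vanishes on the other rays,
and it equals $f$ away from the rays. There is an explicit integrable
rolling layer $v$, which satisfies $L^q$ estimates (Theorem~\ref{t:ex}).
Every other rolling layer, even a measure-valued one, agrees with $v$
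outside $T$ (Theorem~\ref{t:un}).

Second, we run the automaton of \cite{ER} on graphs whose distance
approximates the dual norm of $\rho$, up to an error $\delta$. The table
is assumed to be either convex or open. Whatever rule the cubes use to
choose among their lower neighbours, the height converges to $u$ at the
rate $\delta^{1/2}$, and the occupation measure of the moving cubes
converges to $v$ (Theorems~\ref{t:height} and~\ref{t:flux}). In
particular, the isotropic system, with both its layers, is the limit of a
nearest-neighbour automaton on the Poisson--Delaunay triangulation
(Example~\ref{e:del}). For the isotropic open table and sources of bounded
variation, the rolling layer converges at the rate $\delta^{1/4}$
(Theorem~\ref{t:rate}).

Third, the dynamics removes both kinds of non-uniqueness found in
\cite{CM}. For a source constant in time, the pile tends to
$(\max\{u_0,u_f\},v_f)$, and the rolling layer converges in $L^1$ at the
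rate $1/t$. The automaton has the same limit, however fast time goes to
infinity as the mesh goes to zero (Theorem~\ref{t:eq}).

To our knowledge these results are new, except for the convergence of $u$
as $t\to\infty$. Several of the tools are not. Formulas for $u_t$ as an
average were found for point sources in \cite{AEW} and for collapsing
piles in \cite{EFG}. The disintegration along rays follows \cite{Bi,Ca}.
The recovery of a transport density from the marginals of a plan goes back
to \cite{Amb,FM}, and the $L^2$ estimate of the height refines an
inequality of \cite{ER}. The proof of Theorem~\ref{t:rate} uses a
finite-difference form of the second order estimates of \cite{DEP},
together with an explicit approximate solution of the adjoint transport
equation. We do not claim that the exponents $1/2$ and $1/4$ are optimal.

The regularity of $K$ cannot be dropped. On the square lattice the limit
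of the rolling layer depends on the toppling rule
(Example~\ref{e:square}), so the setting of \cite{ER} admits no analogue
of Theorem~\ref{t:flux}.

Section~\ref{s:prel} fixes the notation, and Section~\ref{s:rays} deals
with the rays of a single profile. Existence and uniqueness for
\eqref{f:MK} are proved in Sections~\ref{s:ex} and~\ref{s:un}. The
automaton is the subject of Sections~\ref{s:disc} and~\ref{s:rate}, and
the long time behaviour that of Section~\ref{s:eq}.

\section{Notation and preliminaries}\label{s:prel}

We write $\cray{y,x}$ and $\oray{y,x}$ for the closed and the open segment
with endpoints $y,x$, and $|A|$ for the Lebesgue measure of $A$. We always
assume that
\begin{itemize}
\item[(H1)] $\Omega\subset\R^n$ is nonempty, bounded and open;
\item[(H2)] $K$ is a compact convex set of class $C^1$ with $0$ in its
interior.
\end{itemize}
Let $\rho$ be the gauge of $K$, and let
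$\pg(\xi)=\max_{p\in K}\pscal p\xi$. By (H2), equality holds in
$\pg(\xi+\xi')\le\pg(\xi)+\pg(\xi')$ only for positively parallel vectors.
Moreover, if $p\in K$ and $\pscal pe=\pg(e)=1$, then $\rho(p)=1$ and
$e=D\rho(p)$ (see \cite[Thm.~2.1]{CM}). Lengths of curves are measured
with $\pg$, and $d_\Omega$ is the $\pg$-diameter of $\Omega$.

Given $\phi\in C(\partial\Omega)$, the admissible profiles are
\[
\X=\{w\in C(\overline\Omega):\ w=\phi\text{ on }\partial\Omega,\
w(x)-w(y)\le\pg(x-y)\text{ if }\oray{y,x}\subset\Omega\}.
\]
The last condition is equivalent to $Dw\in K$ a.e.\ in $\Omega$
\cite[Lemma~2.2]{CM}. We assume that
\begin{itemize}
\item[(H3)] $u_0\in\X$.
\end{itemize}
The difference of two elements of $\X$, extended by zero, is Lipschitz in
$\R^n$ with a constant depending only on $K$. Hence $\X$ is a compact
convex subset of $C(\overline\Omega)$. It is stable under suprema and
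infima, so it has a largest element $\uo$ and a smallest element $\um$.
Lipschitz functions vanishing outside $\Omega$ can be used as test
functions in divergence equations with $L^1$ data \cite[Lemma~5.1]{CM}.

Let $w\in\X$. A pair $(x,y)\in\overline\Omega\times\overline\Omega$ is
\emph{calibrated} if
\[
\oray{y,x}\subset\Omega,\qquad w(x)-w(y)=\pg(x-y).
\]
We allow $x=y$. A \emph{ray} of $w$ is a maximal nonempty open segment
$\oray{y,x}$ with $(x,y)$ calibrated; $x$ is its \emph{top} and $y$ its
\emph{bottom}. A curve in $\Omega$ along which $w$ increases by the length
of the curve is a segment, since otherwise a corner could be cut.
Therefore distinct rays are disjoint, and no endpoint of a ray lies on a
ray.

We denote by $R=R(w)$ the union of the rays, and by $e$ their upward
direction, normalized by $\pg(e)=1$. If $w$ is differentiable at a point
$x\in\Omega$ of the closure of a ray, then the direction of that ray is
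$D\rho(Dw(x))$. A ray $r$ is parametrized by the value $s\in(a_r,b_r)$ of
$w$, which is an arc length. All these objects are Borel. Indeed, the
calibrated pairs whose segment has length and distance from
$\partial\Omega$ at least $1/j$ form a compact set.

\begin{lemma}\label{l:desc}
Let $w\in\X$ and $y\in\overline\Omega$, and let $\bar w$ be the largest
element of $\X$ with $\bar w(y)=w(y)$. For every
$x\in\Omega\setminus\{y\}$ there is $z\in\partial\Omega\cup\{y\}$ such that
$(x,z)$ is calibrated for $\bar w$. For the smallest such element the same
holds with $(z,x)$ in place of $(x,z)$.
\end{lemma}

\begin{proof}
Let $B\subset\Omega\setminus\{y\}$ be a closed ball centred at $x$. The
function $\min_{z\in\partial B}[\bar w(z)+\pg(\cdot-z)]$ is at least
$\bar w$ in $B$ and equals $\bar w$ on $\partial B$. By maximality it
equals $\bar w$ in $B$. So a calibrated segment descends from every point
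of $\Omega\setminus\{y\}$. Consecutive segments are aligned, and we prolong
them until they meet $\partial\Omega\cup\{y\}$. The second statement is
symmetric.
\end{proof}

For $y\in\partial\Omega$ we have $\bar w=\uo$. It follows that, for
$x\in\Omega$ and $w\in\X$,
\begin{equation}\label{f:contact}
w(x)=\uo(x)\iff (x,z)\text{ is calibrated for $w$, for some }
z\in\partial\Omega .
\end{equation}
Likewise, $w(x)=\um(x)$ if and only if some pair $(z,x)$ with
$z\in\partial\Omega$ is calibrated. The rays with both endpoints on
$\partial\Omega$ are the same for all $w\in\X$. Their union is denoted by
$T$.

\section{Transport rays and transport plans}\label{s:rays}

In this section $w\in\X$ is fixed. The first result is a local version of
the disintegration theorems of \cite{Bi,Ca}. We include the proof because
$\Omega$ and $w$ are arbitrary.

\begin{prop}\label{p:dis}
The endpoints of the rays which lie in $\Omega$ form a null set. There are
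a finite measure $m$ on the set of rays and a Borel function $\alpha>0$ on
$R$ such that
\begin{equation}\label{f:dis}
\int_R g\,dx=\int dm(r)\int_{a_r}^{b_r}g\,\alpha\,ds
\qquad\forall g\in L^1(R).
\end{equation}
On $m$-a.e.\ ray, for a.e.\ $s<s'$,
\begin{equation}\label{f:mcp}
\Big(\frac{b_r-s'}{b_r-s}\Big)^{n-1}\le\frac{\alpha(s')}{\alpha(s)}
\le\Big(\frac{s'-a_r}{s-a_r}\Big)^{n-1}.
\end{equation}
\end{prop}

\begin{proof}
Fix $c\in\R$ and $\theta\in(0,1)$. Let $A\subset\Omega$ be a Borel set of
differentiability points of $w$, each in the closure of a ray which
crosses the level $c$. Let $y(x)$ be the point of that ray at level $c$.
The map $H(x)=y(x)+\theta(x-y(x))$ is injective, and we claim that
\begin{equation}\label{f:contr}
|H(A)|\ge\theta^n|A|.
\end{equation}
The set $A\cap\{w=c\}$ is null, so by symmetry we may assume that $w>c$ on
$A$. By Lusin's theorem and a subdivision, we may also assume that $A$ is
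compact, that $y(\cdot)$ is continuous on $A$, and that
$\cray{y(x'),x}\subset\Omega$ for all $x,x'\in A$. Then
$\pg(x-y(x'))\ge w(x)-c$, with equality only if $y(x')=y(x)$.

Let $Y_k$ be an increasing sequence of finite subsets of $y(A)$ with dense
union. Let $y_k(x)$ be the first minimizer of $\pg(x-\cdot)$ in $Y_k$. By
compactness, $y_k\to y$ uniformly on $A$. The map
$H_k(x)=y_k(x)+\theta(x-y_k(x))$ is injective because, by strict
convexity, $y_k(x)$ is the only minimizer of $\pg(H_k(x)-\cdot)$ in $Y_k$.
Hence $|H_k(A)|=\theta^n|A|$. These sets lie in shrinking neighbourhoods
of the compact set $H(A)$, and \eqref{f:contr} follows.

If $A$ consists of tops, the sets $H(A)$ for different values of $\theta$
are disjoint, so $|A|=0$. The same holds for bottoms. Letting $c$ run over
the rationals, we obtain the first assertion.

Fix an enumeration of the rationals, and label each ray by its point at
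the first rational level that it crosses. Disintegrate the Lebesgue
measure on $R$ as $\int\lambda_r\,dm(r)$, where $\lambda_r$ is a
probability on $(a_r,b_r)$. By \eqref{f:contr}, for $m$-a.e.\ $r$,
\[
\lambda_r(c+\theta(J-c))\ge\theta^n\lambda_r(J)
\]
for all rational $c\in(a_r,b_r)$, all rational $\theta$, and all intervals
$J\subset(a_r,b_r)$ with rational endpoints. The inequality extends to
compact sets $J$, then to real $c$ and $\theta$ by upper semicontinuity,
and finally to Borel sets $J$. If $J$ is Lebesgue null, the integral of
the left-hand side with respect to $c$ is zero. Thus
$\lambda_r=\alpha\,ds$, and
$\alpha(c+\theta(s-c))\ge\theta^{n-1}\alpha(s)$ for a.e.\ $(\theta,s)$.
Letting $c$ tend to $a_r$ and to $b_r$ gives \eqref{f:mcp}, and hence
$\alpha>0$ a.e.
\end{proof}

For $h\in L^1(\Omega)$ we define
\begin{equation}\label{f:V}
V[w,h]=\frac1{\alpha(s)}\int_s^{b_r}h\,\alpha\,ds'
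\ \text{ on the ray $r$},\qquad V[w,h]=0\ \text{ outside }R.
\end{equation}
With a finite measure $\gamma$ on pairs of points we associate the measure
$\sigma_\gamma$ defined by
\[
\int\zeta\,d\sigma_\gamma=\int\pg(x-y)\int_0^1
\zeta(y+\lambda(x-y))\,d\lambda\,d\gamma(x,y).
\]
We call $\gamma$ an \emph{$h$-plan} for $w$ if:
\begin{itemize}
\item[-] it is concentrated on calibrated pairs;
\item[-] its first marginal is concentrated on $\Omega$ and has a density
$h_1$;
\item[-] the restriction to $\Omega$ of its second marginal has a density
$h_2$, and $h_1-h_2=h$.
\end{itemize}

\begin{prop}\label{p:plan}
Let $\gamma$ be an $h$-plan for $w$. Then $h=0$ a.e.\ outside $R$, and
$\int_rh\alpha\,ds=0$ on a.e.\ ray with bottom in $\Omega$. Moreover
\[
\sigma_\gamma=V[w,h]\,dx,\qquad -\dive(V[w,h]\,D\rho(Dw))=h
\quad\text{in }\Omega.
\]
\end{prop}

\begin{proof}
We may discard the pairs with $x=y$. By Proposition~\ref{p:dis}, for
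$\gamma$-a.e.\ pair the point $x$ lies on a ray, and $y$ either lies on
the same ray or is its bottom and belongs to $\partial\Omega$. So $h=0$
outside $R$. Also, $h$ has zero integral on every Borel union of rays with
bottom in $\Omega$.

Given a bounded Borel function $\zeta$, set
$\Psi(x)=\int_{a_r}^{w(x)}\zeta\,ds$ for $x\in r$, and $\Psi=0$ outside
$R$. By \eqref{f:dis} and Fubini's theorem,
\begin{equation}\label{f:Psi}
\int\zeta\,d\sigma_\gamma=\int[\Psi(x)-\Psi(y)]\,d\gamma
=\int_\Omega\Psi h\,dx=\int_\Omega\zeta\,V[w,h]\,dx.
\end{equation}
Finally, for $\psi\in C^1_c(\Omega)$,
$\int\pscal{D\psi}e\,d\sigma_\gamma=\int[\psi(x)-\psi(y)]\,d\gamma
=\int\psi h\,dx$.
\end{proof}

Almost every $x\in\Omega$ lies on a ray of $\uo$, whose bottom $p(x)$ is
on $\partial\Omega$. For $g\in L^1_+(\Omega)$, the function
$v_g:=V[\uo,g]$ is the stationary rolling layer of \cite{Bi,CM}. It is the
density of $\sigma_\gamma$ for $\gamma=(\mathrm{id},p)_\#(g\,dx)$, so
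$\|v_g\|_1\le d_\Omega\|g\|_1$. If $g$ vanishes outside $\{w=\uo\}$, then
this $\gamma$ is also a $g$-plan for $w$. Consequently
\begin{equation}\label{f:same}
V[w,g]=v_g\qquad\text{if }g=0\text{ a.e.\ in }\{w<\uo\}.
\end{equation}

\section{The existence result}\label{s:ex}

We assume (H1)--(H3) and
\begin{itemize}
\item[(H4)] $f\ge0$, and $f\in L^1(\Omega\times(0,\tau))$ for every
$\tau>0$.
\end{itemize}
A solution of \eqref{f:MK} is a pair $(u,v)$ with
$u\in W^{1,1}(0,\tau;L^1(\Omega))$ and $v\in L^1_+(\Omega\times(0,\tau))$
for every $\tau$, such that $u(0)=u_0$, $u(t)\in\X$ for all $t$, and for
a.e.\ $t$
\[
-\dive(v\,D\rho(Du))=f-u_t\ \text{ in }\mathcal D'(\Omega),\qquad
(1-\rho(Du))v=0\ \text{ a.e.}
\]
Since $\X$ is compact, $u$ is continuous in $(x,t)$. Testing with
$w-u(t)$ gives
\begin{equation}\label{f:VI}
\int_\Omega(f-u_t)(w-u)\,dx\le0\qquad\forall w\in\X,\ \text{for a.e.\ }t.
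\end{equation}
If $u,u'$ satisfy \eqref{f:VI} with the same initial datum and with
sources $f,f'$, then
\begin{equation}\label{f:stab}
\|u(t)-u'(t)\|_2^2\le2\|\uo-\um\|_\infty\|f-f'\|_{L^1(\Omega\times(0,t))}.
\end{equation}
In particular the $u$-component is unique.

\begin{lemma}\label{l:law}
Let $u\in W^{1,1}(0,\tau;L^1(\Omega))$ take values in $\X$ and satisfy
\eqref{f:VI}. For a.e.\ $t$ there is an $(f-u_t)$-plan for $u(t)$, and
a.e.\ in $\Omega$
\begin{equation}\label{f:law}
u_t=\begin{cases}
f&\text{outside }R(u(t)),\\
0&\text{on the rays with bottom on }\partial\Omega,\\[2pt]
\dfrac{\int_rf\alpha\,ds}{\int_r\alpha\,ds}&\text{on every other ray }r.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Fix a time $t$ at which \eqref{f:VI} holds and $u$ is differentiable in
$L^1$. Along suitable sequences, both the forward and the backward
difference quotients converge to $u_t$ outside a null set. If $x,y$ lie on
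the same ray of $u(t)$, with $x$ above $y$, then
$t'\mapsto u(x,t')-u(y,t')$ has a maximum at $t$. Hence $u_t(x)=u_t(y)$
whenever $x$ and $y$ are outside that null set. By \eqref{f:dis}, $u_t$ is
a.e.\ constant on a.e.\ ray. In the same way, $u_t=0$ a.e.\ on
$\{u=\uo\}\cup\{u=\um\}$.

We now write $u$ for $u(t)$, and we set $h=f-u_t$. Note that $h^-=0$ a.e.\
on $\{u=\um\}$. The cost
\[
c(x,y)=\max_{w\in\X}\,[(w-u)(x)-(w-u)(y)],\qquad x,y\in\overline\Omega,
\]
is continuous and nonnegative, and it satisfies the triangle inequality.
It vanishes on the diagonal and on $\partial\Omega\times\partial\Omega$.
Fix $o\in\partial\Omega$, and let
\[
\mu=h^+dx+\|h^-\|_1\delta_o,\qquad\nu=h^-dx+\|h^+\|_1\delta_o.
\]
By Kantorovich duality \cite[Chap.~5]{Vil}, the minimal cost of a coupling
of $\mu$ and $\nu$ is the supremum of $\int\psi\,d(\mu-\nu)$ over the
functions with $\psi(x)-\psi(y)\le c(x,y)$. If such a function is
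normalized by $\psi(o)=0$, then $u+\psi\in\X$. So the supremum is zero by
\eqref{f:VI}, and there is a coupling $\gamma$ concentrated on $\{c=0\}$.

Let $c(x,y)=0$ with $y\in\Omega$ and $y\ne x$. Let $w$ be the smallest
element of $\X$ with $w(x)=u(x)$. Then $w\le u$, and $c(x,y)=0$ forces
$w(y)=u(y)$. By Lemma~\ref{l:desc}, a pair $(z,y)$ with
$z\in\partial\Omega\cup\{x\}$ is calibrated for $w$, and hence for $u$. If
$z\in\partial\Omega$, then $u(y)=\um(y)$, and such points $y$ form a
$\nu$-null set. Therefore, for $\gamma$-a.e.\ pair with $y\in\Omega$, we
have $x\in\Omega$ and $(x,y)$ is calibrated.

If $c(x,o)=0$ with $x\in\Omega$, then $u(x)=\uo(x)$, and we replace $o$ by
$p(x)$. We discard the pair $(o,o)$. The result is an $h$-plan. Formula
\eqref{f:law} follows from Proposition~\ref{p:plan}, from
\eqref{f:contact}, and from the first paragraph.
\end{proof}

\begin{teor}\label{t:ex}
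Under (H1)--(H4), system \eqref{f:MK} has a solution $(u,v)$, with $u_t$
given by \eqref{f:law} and
\begin{equation}\label{f:v}
v(t)=V[u(t),f(t)-u_t(t)].
\end{equation}
Let $A(t)=\{x\in\Omega:u(x,t)<\uo(x)\}$, and let $\tilde v=v\,1_{A(t)}$.
For a.e.\ $t$ and every $q\in[1,\infty]$,
\begin{gather}
u_t\ge0,\qquad\|u_t\|_q\le\|f\|_q,\qquad
\int_\Omega u_t\,dx=\int_{A(t)}f\,dx,\label{f:est1}\\
v=v_{f1_{\Omega\setminus A(t)}}+\tilde v,\qquad
\|\tilde v\|_q\le2^{n-1}d_\Omega\|f\|_q,\qquad
\|\tilde v\|_1\le d_\Omega\int_{A(t)}f\,dx.\label{f:est2}
\end{gather}
\end{teor}

\begin{proof}
Let $f_k=\min\{f,k\}$. The set $\X$ is closed and convex in $L^2(\Omega)$.
Hence \eqref{f:VI} with source $f_k$ has a solution
$u^k\in W^{1,2}(0,\tau;L^2(\Omega))$ with $u^k(0)=u_0$
\cite[Thm.~3.6]{Br}. By \eqref{f:stab} and the compactness of $\X$, the
$u^k$ converge uniformly to a function $u$. By \eqref{f:law} and Jensen's
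inequality, $u^k_t\ge0$ and
\[
\iint(u^k_t-M)^+\le\iint(f-M)^+\qquad\forall M>0.
\]
So $u^k_t\rightharpoonup u_t$ weakly in $L^1$, and $u$ satisfies
\eqref{f:VI}.

Lemma~\ref{l:law} now applies to $u$. By Proposition~\ref{p:plan}, the
function \eqref{f:v} is nonnegative and solves the equations for a.e.\
$t$. The function $\Psi$ in \eqref{f:Psi} is Borel in $(x,t)$, so
$t\mapsto v(t)\in L^1(\Omega)$ is measurable.

By \eqref{f:contact}, $\Omega\setminus A(t)$ is, up to a null set, the
union of the rays with bottom on $\partial\Omega$. Thus \eqref{f:est1}
follows from \eqref{f:law}, and the decomposition of $v$ follows from
\eqref{f:same}.

Consider a ray $r$ contained in $A(t)$, and write $(a,b)=(a_r,b_r)$. Since
$f-u_t$ has zero mean on $r$,
\[
v\alpha(s)\le\int_s^bf\alpha\qquad\text{and}\qquad
v\alpha(s)\le\int_a^su_t\,\alpha.
\]
The first inequality gives the $L^1$ bound. If $s$ is in the upper half of
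$(a,b)$, then $\int_s^b\alpha\le2^{n-1}d_\Omega\,\alpha(s)$ by
\eqref{f:mcp}. For $q<\infty$, H\"older's inequality then gives
\[
v^q\alpha(s)\le(2^{n-1}d_\Omega)^{q-1}\int_a^bf^q\alpha.
\]
In the lower half the same bound follows from the second inequality and
from $\int_a^b u_t^q\alpha\le\int_a^b f^q\alpha$. We integrate in $s$ and
$r$ to obtain the $L^q$ bound, and we let $q\to\infty$ for the last case.
The $L^1$ bounds show that $v\in L^1(\Omega\times(0,\tau))$.
\end{proof}

From now on $(u,v)$ denotes this solution.

\section{Uniqueness of the $v$-component}\label{s:un}

Fix a time at which the conclusions of Lemma~\ref{l:law} hold, and let
$h=f-u_t$. By a \emph{flux} we mean a finite $\R^n$-valued measure $J$ on
$\Omega$ such that $-\dive J=h$ and
\begin{equation}\label{f:flux}
\int\chi\,\pg(dJ)=\int\chi uh\,dx-\int u\pscal{D\chi}{dJ}
\qquad\forall\chi\in C^1_c(\Omega).
\end{equation}
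This is the weak form of the relation $\pscal J{Du}=\pg(J)$. If $(u,v')$
solves \eqref{f:MK}, then $J=v'D\rho(Du)\,dx$ is a flux at a.e.\ time.

We use Smirnov's decomposition theorem \cite{Sm} in the following form.
Let $J$ be a compactly supported finite vector measure whose divergence is
a finite measure. Then $J=J_0+\int[c]\,d\Pi(c)$, where $\dive J_0=0$,
$\Pi$ is a finite measure on oriented Lipschitz curves, and $[c]$ is the
tangent vector measure of $c$. There is no cancellation, that is,
$|J|=|J_0|+\int\mathcal H^1\llcorner c\,d\Pi$. The initial and final
points of the curves are distributed as $(\dive J)^+$ and $(\dive J)^-$.

\begin{teor}\label{t:un}
For a.e.\ $t$, every flux equals $v\,D\rho(Du)\,dx$ on $\Omega\setminus T$.
The solutions of \eqref{f:MK} are exactly the pairs $(u,v')$ with $v'$
integrable, $v'=v$ outside $T$, and
\[
v'=v+\frac{c(r,t)}{\alpha}\quad\text{on the rays }r\subset T,\qquad
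c(r,t)\ge0.
\]
In particular $v$ is the smallest rolling layer, and it is the only one if
and only if $|T|=0$.
\end{teor}

\begin{proof}
Let $J$ be a flux. Let $O\Subset\Omega$ be open, and let
$\chi\in C^1_c(\Omega)$ be nonnegative and equal to $1$ on $O$. We
decompose $\chi J$. The measure
$g:=-\dive(\chi J)=\chi h-\pscal{D\chi}J$ is finite, and the curves lie in
$\spt\chi$. By \eqref{f:flux},
\[
\int\pg(dJ_0)+\int\operatorname{length}(c)\,d\Pi=\int u\,dg
=\int[u(c(1))-u(c(0))]\,d\Pi.
\]
Hence $J_0=0$, and $\Pi$-a.e.\ curve is a calibrated segment. So
$\chi J=e\,\sigma_\gamma$, where $\gamma$ is concentrated on calibrated
pairs and has marginals $g^+$ and $g^-$. On $O$ these marginals are
$h^+dx$ and $h^-dx$.

Let $B$ be the set of points $z\in R$ such that the closed segment from
$z$ to the top of its ray lies in $O$. Let $\zeta$ be a bounded Borel
function vanishing outside $B$. If $x$ is in the closure of a ray and the
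integral of $\zeta$ over the part of that ray below $x$ is nonzero, then
$x\in O$. On $O$ the marginals do not charge the endpoints of the rays.
Therefore the computation \eqref{f:Psi} is still valid, and
$\sigma_\gamma=v\,dx$ on $B$. Letting $O$ increase to $\Omega$, we
identify $J$ on all the rays with top in $\Omega$.

On the rays with bottom in $\Omega$, the symmetric argument gives the
density $-\alpha(s)^{-1}\int_{a_r}^sh\alpha$. This is again $v$, because
$h$ has zero mean on these rays. Since $J$ is concentrated on $R$, the
first assertion is proved.

Now let $J=v'D\rho(Du)\,dx$ with $v'\in L^1_+(\Omega)$. Then $g\in L^1$ and
$\gamma$ is a $g$-plan, so $\chi v'=V[u,g]$. Hence
$\frac{d}{ds}(v'\alpha)=-h\alpha$ on the part of a.e.\ ray which lies in
$O$. Since $O$ is arbitrary, $(v'-v)\alpha$ is constant on a.e.\ ray. The
constant is nonnegative, because $v\alpha\to0$ at the top.

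Conversely, an integrable field $(c/\alpha)\,e$ on $T$, with $c$ constant
on each ray, is divergence free in $\Omega$ by \eqref{f:dis}. The choice
$c=1$ is integrable, and it gives a second solution when $|T|>0$.
\end{proof}

\section{The discrete model}\label{s:disc}

In addition to (H1)--(H4), we now assume that
\begin{itemize}
\item[(H5)] $K=-K$, and $u_0$ is defined and $1$-Lipschitz for $\pg$ on
all of $\R^n$. Moreover, either $\Omega$ is convex, or the table is
\emph{open}, meaning that $u_0\ge0$ and $u_0=0$ outside $\Omega$.
\end{itemize}
The elements of $\X$ are extended by $u_0$ outside $\Omega$. They are then
$1$-Lipschitz for $\pg$ on $\R^n$.

Fix a cube $Q$ containing $\overline\Omega$ in its interior. For $\eps>0$,
let $G_\eps$ be a connected, locally finite graph with vertices in $\R^n$.
Let $V$ be the set of its vertices in $Q$, which we assume to be finite,
and let $d_\eps$ be $\eps$ times the graph distance. A \emph{stable
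configuration} is a function $\eta$ on the vertices, with values in
$\eps\Z$, whose values at adjacent vertices differ by at most $\eps$. We
assume that, for some $\delta=\delta_\eps\in[\eps,1]$ tending to zero:
\begin{itemize}
\item[(G1)] $Q$ is partitioned into Borel cells $Q_y\subset B_\delta(y)$,
$y\in V$, of equal volume $a$;
\item[(G2)] $|d_\eps(x,y)-\pg(x-y)|\le\delta$ for $x,y\in V$, and no edge
joins a vertex in $\Omega$ to a vertex outside $Q$;
\item[(G3)] every point of $\partial\Omega$ is within distance $\delta$ of
$V\setminus\Omega$;
\item[(G4)] the initial configuration $\eta_0$ is stable, and
$|\eta_0-u_0|\le\delta$ on $V$.
\end{itemize}
For $x\in Q$, let $\hat x$ be the vertex whose cell contains $x$.

The dynamics is that of \cite{ER}. Cubes of volume $a\eps$ fall at the
points $(x,t)$ of a Poisson process of intensity $f/(a\eps)$. A cube which
falls at $x$ starts from $\hat x$. As long as it is on a vertex in
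$\Omega$ which has a lower neighbour, it moves instantly to one such
neighbour. If it reaches a vertex outside $\Omega$, it is lost. Otherwise
it stops, and $\eta$ increases by $\eps$ at that vertex. The configuration
remains stable. The \emph{toppling rule}, which chooses among the lower
neighbours, is arbitrary. It may be random and depend on the past, but not
on the future arrivals.

Let $\be(x,t)=\eta(\hat x,t)$ for $x\in Q$. Denote the path of a cube by
$y_0=\hat x,y_1,\dots,y_k=y$, and define
\[
N_\eps=a\eps\sum_{\text{cubes}}\delta_{(x,t)},\qquad
\gamma_\eps=a\eps\sum_{\text{cubes}}\delta_{(x,y,t)},\qquad
\sigma_\eps=a\eps\sum_{\text{cubes}}\ \sum_{i=1}^k\eps\,\delta_{(y_i,t)}.
\]
The measure $\sigma_\eps$ is the discrete rolling layer. Each step lowers
the height by $\eps$, so by stability every path is a geodesic of the
graph. Thus, by (G2),
\begin{equation}\label{f:geo}
\eta(y_i)-\eta(y_j)=(j-i)\eps,\qquad
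|(j-i)\eps-\pg(y_i-y_j)|\le\delta\qquad(i\le j).
\end{equation}

We fix $\tau>0$ and restrict all the measures to $t\le\tau$. Constants $C$
may depend on $\tau$ and on the data. They do not depend on $\eps$, on the
graph or on the toppling rule.

\begin{lemma}\label{l:near}
For every $t\ge0$ there is $w\in\X$ such that $|\be(t)-w|\le C\delta$ on
$Q$, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
The function $w_1=\min_{y\in V}[\eta(y)+\pg(\cdot-y)]$ is $1$-Lipschitz.
By stability, (G1) and (G2), $|w_1-\be|\le C\delta$ on $Q$. The heights
outside $\Omega$ never change, so (G3) and (G4) give
$|\be-u_0|\le C\delta$ on $Q\setminus\Omega$. In particular
$|w_1-\phi|\le C\delta$ on $\partial\Omega$. It follows that
$\max\{w_1-C\delta,\uo\}\in\X$ on $\overline\Omega$, and so
$w_1\le\uo+C\delta$. Similarly $w_1\ge\um-C\delta$. We take
$w=\min\{\max\{w_1,\um\},\uo\}$ on $\overline\Omega$.
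\end{proof}

We measure the failure of calibration by
\[
\Delta(x,y,t)=\pg(x-y)-u(x,t)+u(y,t)\ge0.
\]

\begin{teor}\label{t:height}
For every toppling rule,
\begin{equation}\label{f:height}
\E\Big[\sup_{t\le\tau}\int_Q|\be-u|^2dx+\int\Delta\,d\gamma_\eps\Big]
\le C\delta.
\end{equation}
In particular $\be\to u$ uniformly on $Q\times[0,\tau]$, in probability.
\end{teor}

\begin{proof}
Let $Y(t)=\frac12\int_Q(\be-u)^2dx$, so that $Y(0)\le C\delta^2$. Between
two arrivals, $Y'=-\int_\Omega u_t(\be-u)\,dx$.

Consider a cube which falls at $(x,t)$ and ends at $y$, and evaluate
$\eta$ just before its arrival. If the cube is retained, the jump of $Y$
is at most $a\eps\,[\eta(y)-u(y,t)+C\delta]$. If it is lost, the jump is
zero, and the same bound holds by (G4). By \eqref{f:geo},
\[
\eta(y)-u(y,t)\le\be(x,t^-)-u(x,t)-\Delta(x,y,t)+C\delta.
\]
The compensator of $N_\eps$ is $f\,dx\,dt$. Summing over the cubes, we
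obtain
\[
Y(t)+\int_{\{t'\le t\}}\Delta\,d\gamma_\eps\le C\delta+M(t)
+\int_0^t\!\!\int_\Omega(f-u_t)(\be-u)\,dx\,dt',
\]
where $M$ is the martingale obtained by integrating
$\be(x,t^-)-u(x,t)+C\delta$ against $N_\eps-f\,dx\,dt$.

This integrand is bounded, by Lemma~\ref{l:near}. Doob's inequality gives
$\E\sup_{t\le\tau}M^2\le Ca\eps\le C\delta^2$. In the last integral we
replace $\be$ by the function $w$ of Lemma~\ref{l:near}. By \eqref{f:VI}
and \eqref{f:est1}, that integral is at most $C\delta$. This proves
\eqref{f:height}.

The last assertion follows from the inequality
$\|w-u\|_\infty^{n+2}\le C\|w-u\|_2^2$, which holds because $w-u$ is
Lipschitz.
\end{proof}

\begin{teor}\label{t:flux}
For every toppling rule and every $\zeta\in C(Q\times[0,\tau])$,
\[
\int\zeta\,d\sigma_\eps\longrightarrow\int_0^\tau\!\!\int_\Omega
\zeta v\,dx\,dt\qquad\text{in probability}.
\]
\end{teor}

\begin{proof}
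By \eqref{f:geo}, strict convexity and compactness,
\begin{equation}\label{f:straight}
\big|y_i-y_0-\tfrac ik(y_k-y_0)\big|\le\beta(\delta)
\end{equation}
for a function $\beta$ which depends only on $K$ and $Q$ and tends to zero
with $\delta$. Since $\E\,N_\eps(\Omega\times[0,\tau])\le C$, it is enough
to prove the statement with $\sigma_{\gamma_\eps}$ in place of
$\sigma_\eps$.

Every sequence $\eps\to0$ has a subsequence along which, almost surely,
$\be\to u$ uniformly, $\int\Delta\,d\gamma_\eps\to0$, and
$N_\eps\rightharpoonup f\,dx\,dt$. Fix such an outcome. Pass to a further
subsequence along which the parts of $\gamma_\eps$ coming from the
retained cubes and from the lost cubes converge weakly, to $\gamma'$ and
$\gamma''$ respectively. Let $\gamma=\gamma'+\gamma''$.

The $(x,t)$-marginal of $\gamma$ is $f\,dx\,dt$. The measure $\gamma''$ is
concentrated on $\{y\in\partial\Omega\}$. For $\psi\in C(Q)$, the sum of
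$a\eps\,\psi(y)$ over the cubes retained up to time $t$ equals
\[
\int_Q\psi(\hat z)[\be(z,t)-\be(z,0)]\,dz
\longrightarrow\int_\Omega\psi\,[u(t)-u_0]\,dz.
\]
Hence the $(y,t)$-marginal of $\gamma'$ is $u_t\,1_\Omega\,dy\,dt$.

We also have $\Delta=0$ $\gamma$-a.e. All the vertices of a path are
within $C\delta$ of $\Omega$, so \eqref{f:straight} gives
$\cray{y,x}\subset\overline\Omega$ $\gamma$-a.e. In fact
$\oray{y,x}\subset\Omega$. For convex $\Omega$ this is because
$x\in\Omega$. For an open table it is because $u\ge0$ and $u$ increases
strictly from $y$ to $x$, so that $u>0$ on $\oray{y,x}$.

Disintegrate $\gamma$ as $\gamma_t\otimes dt$. We have shown that, for
a.e.\ $t$, $\gamma_t$ is an $(f-u_t)$-plan for $u(t)$. By
Proposition~\ref{p:plan}, $\sigma_{\gamma_t}=v(t)\,dx$. The integral of
$\zeta$ over $\cray{y,x}$ is a continuous function of $(x,y,t)$, so
$\sigma_{\gamma_\eps}\rightharpoonup v\,dx\,dt$. The limit does not depend
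on the subsequence, and the theorem follows.
\end{proof}

No assumption on $T$ was needed. Among the rolling layers listed in
Theorem~\ref{t:un}, the cubes always choose the smallest one.

\begin{ehse}[The isotropic model]\label{e:del}
Let $G$ be the Delaunay triangulation of a planar Poisson process of unit
intensity, and let $G_\eps=\eps G$. Let $D(x,y)$ be the graph distance in
$G$ between the vertices nearest to $x$ and to $y$. By the shape theorem
\cite{VW,Pi}, there is a constant $\mu\in(0,\infty)$ such that, almost
surely, $D(0,y)/|y|\to\mu$ as $|y|\to\infty$.

Let $K$ be the disc of radius $\mu$, so that $\pg=\mu|\cdot|$. Let
$\Omega$ be the interior of its closure, and assume (H5). If $\delta_\eps$
tends to zero slowly enough, then (G1)--(G4) hold with probability tending
to one:
\begin{itemize}
\item[-] (G1) holds because the empirical measure of independent uniform
points of $Q$ converges in the $\infty$-transportation distance \cite{GS}.
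\item[-] The inequality in (G2) follows from the triangle inequality and
the shape theorem centred at the points of a finite net of $Q$. An edge
from $\Omega$ to the complement of $Q$ would produce, near $\Omega$, a
disc of fixed radius containing no vertex. The probability of this tends
to zero.
\item[-] (G3) holds because every point of $\partial\Omega$ is a limit of
exterior points.
\item[-] For (G4) we take
$\eta_0=\min_{y\in V}[\eps\lceil u_0(y)/\eps\rceil+d_\eps(\cdot,y)]$, or
simply $\eta_0=0$ if $u_0=0$.
\end{itemize}
Applying Theorems~\ref{t:height} and~\ref{t:flux} conditionally on $G$, we
find that both layers converge to those of the isotropic model with
critical slope $\mu$.
\end{ehse}

\begin{ehse}[The square lattice]\label{e:square}
On $\eps\Z^2$, conditions (G1)--(G4) hold with
$\pg(\xi)=|\xi_1|+|\xi_2|$, but $K$ is a square and (H2) fails. Let
$\Omega=(0,1)^2$, $f=1$ and $\eta_0=u_0=x_1+x_2$. No cube is ever
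retained. If the cubes always move to the left, $\sigma_\eps$ tends to
$(1-x_1)\,dx\,dt$. If they always move down, it tends to
$(1-x_2)\,dx\,dt$.
\end{ehse}

\begin{rk}
The proof of Theorem~\ref{t:height} uses only \eqref{f:VI} and the
integrability of $u_t$. For $f\in L^2$ these are provided by \cite{Br},
without any regularity of $K$. On a Lipschitz table, the height in the
lattice model of \cite{ER} therefore converges in $L^2$ at the rate
$\eps^{1/2}$.
\end{rk}

\section{Rate of convergence of the $v$-component}\label{s:rate}

In this section $\pg$ is the Euclidean norm and the table is open, so that
$u\ge0$ and $u=0$ outside $\Omega$. Multiples of the Euclidean norm reduce
to this case by rescaling the heights. We also assume that $f$ is the
restriction of a function in $L^1(0,\tau;BV(\R^n)\cap L^2(\R^n))$. By
\eqref{f:est1}, $u_t\in L^1(0,\tau;L^2)$.

\begin{teor}\label{t:rate}
For every toppling rule and every $\zeta$ with
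$\|\zeta\|_{C^1(\R^n\times[0,\tau])}\le1$,
\[
\E\,\Big|\int\zeta\,d\sigma_\eps-\int_0^\tau\!\!\int_\Omega
\zeta v\,dx\,dt\Big|\le C\delta^{1/4}.
\]
\end{teor}

We compare two measures $\Sigma$ on the triples $(z,\theta,t)$ with
$|\theta|=1$.
\begin{itemize}
\item[-] The first is obtained from $\gamma_\eps$ by placing the length
measure on each segment $\cray{y,x}$, with $\theta=(x-y)/|x-y|$.
\item[-] The second is $v\,dz\,dt$, with $\theta=Du(z,t)$.
\end{itemize}
In both cases a Lipschitz function has a directional derivative
$\partial_\theta$ at $\Sigma$-a.e.\ point. We set $\kappa=\delta^{1/2}$.

\begin{lemma}\label{l:test}
For both measures, the expected total mass is at most $C$, and
\begin{equation}\label{f:def}
\E\int(1-\partial_\theta u)\,d\Sigma\le C\kappa.
\end{equation}
Let $G$ be a deterministic function which vanishes outside $\Omega$, is
$\Lambda$-Lipschitz in $z$, and satisfies
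$\int_0^\tau\|G_t\|_2\,dt\le\Lambda$. Then
\begin{equation}\label{f:test}
\E\,\Big|\int\partial_\theta G\,d\Sigma-\iint(f-u_t)G\Big|\le
C\Lambda\kappa.
\end{equation}
\end{lemma}

\begin{proof}
For the second measure, the left-hand sides of \eqref{f:def} and
\eqref{f:test} vanish. For the first, \eqref{f:def} is contained in
\eqref{f:height}, and
\[
\int\partial_\theta G\,d\Sigma=\int[G(x,t)-G(y,t)]\,d\gamma_\eps.
\]
Note that $|G|\le C\Lambda$. The integral $\int G\,dN_\eps$ has mean
$\iint fG$ and variance at most $C\Lambda^2a\eps$. The lost cubes have
$G(y,t)=0$. The retained cubes contribute the Stieltjes integral
$\int_Q\int_0^\tau G\,d\be\,dz$, up to an error whose expected absolute
value is at most $C\Lambda\delta$. Integrating by parts in time,
\[
\Big|\int_Q\int_0^\tau G\,d(\be-u)\,dz\Big|\le
C\Lambda\sup_{t\le\tau}\|\be-u\|_2.
\]
The conclusion follows from \eqref{f:height}.
\end{proof}

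Let $\omega$ be a smooth even mollifier which is positive exactly in the
open unit ball. Set $u_\ell=u*\omega_\ell$, where the convolution is in
space, and
\[
k_\ell(z,\theta,t)=1-\pscal\theta{Du_\ell}
=(1-\pscal\theta{Du})*\omega_\ell\ge0.
\]
We claim that
\begin{equation}\label{f:k}
|\theta-Du_\ell|\le\sqrt{2k_\ell},\qquad
|D^2u_\ell\,\theta|\le\frac C\ell\,k_{2\ell},\qquad
|u-u_\ell|\le\int_0^\ell\sqrt{2k_s}\,ds.
\end{equation}
The first bound follows from $|\theta-p|^2\le2(1-\pscal\theta p)$ for
$|p|\le1$. The second follows from $D^2u_\ell\,\theta=-D_zk_\ell$ and
$|D\omega_\ell|\le C\omega_{2\ell}/\ell$. For the third, since $\omega$ is
even,
\[
\partial_su_s(z)=-\int\omega(\xi)\pscal\xi{Du(z-s\xi)-\theta}\,d\xi,
\]
and the right-hand side is at most $\sqrt{2k_s}$ in absolute value.

The next lemma says that $k_\ell$ is of second order in $\ell$ along the
paths of the cubes. The weight $u^2$ removes the effect of the rim.

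\begin{lemma}\label{l:second}
For both measures and all $\ell\in(0,2]$,
\[
F(\ell):=\E\int u^2k_\ell\,d\Sigma\le C(\ell^2+\kappa).
\]
\end{lemma}

\begin{proof}
Let $G=u^2(u-u_\ell)$. It satisfies the assumptions of Lemma~\ref{l:test}
with $\Lambda=C$. We first show that
\begin{equation}\label{f:energy}
\Big|\iint(f-u_t)G\Big|\le C\ell^2.
\end{equation}
For $g\in BV(\R^n)$, since $\omega$ is even,
\[
\int g(u-u_\ell)\,dz=\frac12\iint\omega(\xi)
[g(z)-g(z+\ell\xi)][u(z)-u(z+\ell\xi)]\,dz\,d\xi.
\]
The absolute value of this integral is at most $\ell^2|Dg|(\R^n)$. The
choice $g=fu^2$ bounds $\iint fG$.

Next let $U=u^3/3$ and $B(t)=\int U(u-u_\ell)\,dz$. The choice $g=U$ gives
$|B|\le C\ell^2$. By Taylor's formula, $U-U*\omega_\ell=G+O(\ell^2)$.
Therefore
\[
B'=\int u_tG\,dz+\int u_t(U-U*\omega_\ell)\,dz
=2\int u_tG\,dz+O(\ell^2)\|u_t\|_1.
\]
Integrating in time, we obtain \eqref{f:energy}.

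Now
\[
\partial_\theta G=2u(u-u_\ell)\,\partial_\theta u+u^2k_\ell
-u^2(1-\partial_\theta u).
\]
We integrate with respect to $\Sigma$ and use \eqref{f:def},
\eqref{f:test}, \eqref{f:energy} and the third bound in \eqref{f:k}. By
the Cauchy--Schwarz inequality,
\[
F(\ell)\le C(\ell^2+\kappa)+C\int_0^\ell\sqrt{F(s)}\,ds.
\]
The finite quantity $F^*=\sup_{s\le\ell}F(s)$ thus satisfies
$F^*\le C(\ell^2+\kappa)+C\ell\sqrt{F^*}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
For $\ell\le1$ we define
\[
\psi(z,t)=\int_0^{u(z,t)}\zeta(z-s\xi,t)\,ds,\qquad\xi=Du_\ell(z,t).
\]
This function vanishes outside $\Omega$. We have $|D^2u_\ell|\le C/\ell$
and $\|\xi_t\|_2\le C\|u_t\|_2/\ell$. So $\psi$ satisfies the assumptions
of Lemma~\ref{l:test} with $\Lambda=C/\ell$. Omitting $t$, we have
\begin{align*}
\partial_\theta\psi&=\zeta(z-u\xi)\,\partial_\theta u
+\int_0^u\pscal{D\zeta(z-s\xi)}{\theta-sD^2u_\ell\,\theta}\,ds,\\
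\zeta(z)&=\zeta(z-u\xi)+\int_0^u\pscal{D\zeta(z-s\xi)}\xi\,ds.
\end{align*}
Subtracting and using \eqref{f:k},
\[
|\partial_\theta\psi-\zeta|\le C\Big[(1-\partial_\theta u)
+u\sqrt{k_\ell}+\frac{u^2k_{2\ell}}\ell\Big].
\]
Lemmas~\ref{l:test} and~\ref{l:second} then give, for both measures,
\[
\E\,\Big|\int\zeta\,d\Sigma-\iint(f-u_t)\psi\Big|
\le C\Big(\ell+\frac\kappa\ell\Big).
\]
The integral $\iint(f-u_t)\psi$ is the same in the two cases. The choice
$\ell=\kappa^{1/2}=\delta^{1/4}$ proves the estimate with
$\sigma_{\gamma_\eps}$ in place of $\sigma_\eps$.

It remains to bound $\beta$ in \eqref{f:straight}. For $\lambda=i/k$,
\[
|y_i-(1-\lambda)y_0-\lambda y_k|^2=(1-\lambda)|y_i-y_0|^2
+\lambda|y_i-y_k|^2-\lambda(1-\lambda)|y_k-y_0|^2.
\]
By \eqref{f:geo}, the right-hand side is at most $C\delta$. Replacing
$\sigma_{\gamma_\eps}$ by $\sigma_\eps$ therefore costs at most
$C\delta^{1/2}$.
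\end{proof}

\section{Selection of the equilibrium}\label{s:eq}

Let $f$ be independent of time. Let $u_\infty$ be the smallest element of
$\X$ which is at least $u_0$ and equals $\uo$ on $\spt f$. In the notation
of \cite{CM}, $u_\infty=\max\{u_0,u_f\}$. By \eqref{f:same}, the solution
of Theorem~\ref{t:ex} with initial datum $u_\infty$ is the stationary pair
$(u_\infty,v_f)$.

\begin{teor}\label{t:eq}
Under (H1)--(H4), $u(t)$ increases uniformly to $u_\infty$, and
\begin{equation}\label{f:decay}
\|v(t)-v_f\|_1\le\frac{2d_\Omega\|u_\infty-u_0\|_1}t
\qquad\text{for a.e.\ }t>0.
\end{equation}
If (H5) and (G1)--(G4) also hold, then for every toppling rule
\[
\sup_{t\ge0}\|\be(t)-u(t)\|_{L^\infty(Q)}\to0\qquad\text{in probability}.
\]
Moreover, for any choice of times $t_\eps\to\infty$, the restriction of
$\sigma_\eps$ to $[t_\eps,t_\eps+\tau]$, translated back to $[0,\tau]$,
converges weakly to $v_f\,dx\,dt$ in probability.
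\end{teor}

\begin{proof}
Take $w=\min\{u,u_\infty\}$ in \eqref{f:VI}. Since $u\le u_\infty$ on
$\spt f$,
\[
\frac12\frac d{dt}\|(u-u_\infty)^+\|_2^2\le\int f(u-u_\infty)^+dx=0.
\]
Hence $u\le u_\infty$. The function $u$ is nondecreasing in time, so
$M(t)=\int_{A(t)}f\,dx$ is nonincreasing. By \eqref{f:est1},
\[
t\,M(t)\le\int_0^tM(t')\,dt'=\int_\Omega(u(t)-u_0)\,dx
\le\|u_\infty-u_0\|_1.
\]
Therefore the uniform limit of $u(t)$ equals $\uo$ on $\spt f$. By
minimality, this limit is $u_\infty$. By \eqref{f:est2},
\[
\|v(t)-v_f\|_1\le\|v_{f1_{A(t)}}\|_1+\|\tilde v\|_1\le2d_\Omega M(t),
\]
and \eqref{f:decay} follows.

In the automaton, almost surely every cube falls at a point $x\in\spt f$.
If it is retained at $y$, then \eqref{f:geo} and Lemma~\ref{l:near} show
that the new height at $y$ is at most
\[
\uo(x)-\pg(x-y)+C\delta=u_\infty(x)-\pg(x-y)+C\delta
\le u_\infty(y)+C\delta.
\]
Hence $\be\le u_\infty+C\delta$ at all times, with $C$ independent of
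time. For $t\ge\tau'$ we thus have
\[
\be(\tau')\le\be(t)\le u_\infty+C\delta,\qquad
u(\tau')\le u(t)\le u_\infty.
\]
Uniform convergence on $[0,\infty)$ follows by choosing $\tau'$ large and
applying Theorem~\ref{t:height} on $[0,\tau']$.

In particular, with probability tending to one, the configuration at time
$t_\eps$ satisfies (G4) with $u_\infty$ in place of $u_0$, for a larger
$\delta_\eps$ which still tends to zero. We restart the process at time
$t_\eps$ and apply Theorem~\ref{t:flux} to the stationary solution
$(u_\infty,v_f)$. This gives the last assertion.
\end{proof}

\end{document}
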